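\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\flow}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}

\title{Closed orbits and horoballs for product covered flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a product covered flow on a closed hyperbolic $3$-manifold has positive entropy unless some horoball contains an unbounded connected family of its flowlines. In the exceptional case the fundamental group acts faithfully on the circle, with the Euler class of the flow. This proves Frankel's closed orbit conjecture for all $C^2$ flows outside the exceptional case.
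\end{abstract}

\maketitle

\section{Introduction}

A flow on a closed hyperbolic $3$-manifold $M$ is \emph{product covered} if its lift to $\HH$ is conjugate to the vertical flow on $P\times\R$, where $P$ is a plane. The orbits of the lift are called \emph{flowlines}, and $P$ is the \emph{flowspace}. The condition says that flowlines escape to infinity uniformly. It imposes no rate of escape and no transverse structure. Frankel conjectured that it still forces a closed orbit \cite{Fra18}.

The evidence comes from two classes of product covered flows, each with much more structure.
\begin{itemize}
\item Pseudo-Anosov flows are product covered by Fenley and Mosher \cite{FM}. They have positive entropy and many closed orbits. Calegari and Dunfield used their invariant foliations to make $\pi_1(M)$ act faithfully on a circle \cite{CD}.
\item Calegari showed that quasigeodesic flows are product covered, and that they also give faithful circle actions \cite{Cal06}. Frankel showed that they have closed orbits \cite{Fra18}. Positivity of their entropy follows from work of Frankel and Landry \cite{FL}; see also Gomes, Martinchich and Potrie \cite{GMP}.
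\end{itemize}
The results on quasigeodesic flows start from the fact that each flowline has two distinct endpoints at infinity, which vary continuously. Nothing of the sort is available for a general product covered flow. We show that these endpoints can be dispensed with, apart from one very particular configuration.

\begin{definition}
A \emph{horocyclic sheet} is a closed, connected, unbounded subset of $P$ whose flowlines all lie in a single horoball of $\HH$.
\end{definition}

Throughout, $M$ is oriented, and flows are only assumed continuous unless we say otherwise. We write $e(\Phi)\in H^2(M;\Z)$ for the Euler class of the normal bundle of a flow $\Phi$. Here is our main result.

\begin{theorem}[Main Theorem]\label{main}
Let $\Phi$ be a product covered flow on a closed hyperbolic $3$-manifold $M$.
\begin{enumerate}
\item If $\Phi$ has no horocyclic sheet, then it has positive topological entropy. If in addition it is generated by a $C^2$ vector field, then it has exponentially many closed orbits.
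\item If $\Phi$ has a horocyclic sheet, then $\pi_1(M)$ acts faithfully on the circle, preserving orientation, with Euler class $e(\Phi)$.
\end{enumerate}
\end{theorem}

In particular, a $C^2$ product covered flow has a closed orbit as soon as none of its flowlines converges to the same ideal point in both directions. Combining the two parts gives statements that do not mention sheets.

\begin{corollary}\label{cor}
Let $\Phi$ be a product covered flow on a closed hyperbolic $3$-manifold $M$. Suppose that $\Phi$ has zero entropy, or that it is $C^2$ and has only finitely many closed orbits. Then $\pi_1(M)$ acts faithfully on the circle, and $e(\Phi)$ has dual Thurston norm at most one.

Thus $M$ is not the Weeks manifold, and $e(\Phi)$ lies in a finite set that depends only on $M$.
\end{corollary}

It matters that flowlines escape \emph{uniformly}. If one asks only that each flowline escape, there is no obstruction at all.

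\begin{theorem}\label{proper}
Every nonsingular vector field on a closed hyperbolic $3$-manifold is homotopic, through nonsingular vector fields, to a smooth one whose flow has zero entropy and whose flowlines are all properly embedded lines in $\HH$.
\end{theorem}

\begin{remark}
Some exception to the conjecture is needed, at least in low regularity. Closed hyperbolic $3$-manifolds can carry $\R$-covered Anosov flows \cite{Fen}. When the strong stable foliation of such a flow is oriented, it defines a product covered flow with no closed orbit. Long segments of Anosov orbits give arbitrarily wide families of parallel flowlines, so this flow has a horocyclic sheet by Proposition~\ref{morse}. We will not use this example.
\end{remark}

\begin{remark}
Two questions are not answered here. We do not know whether a $C^2$ product covered flow with a horocyclic sheet must have a closed orbit. We also do not know whether every product covered flow gives a circle action. In particular, we do not decide whether the Weeks manifold carries a product covered flow of positive entropy.
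\end{remark}

\subsection{Outline}
Section~\ref{background} collects some facts about continua and product covered flows. The two parts that follow are independent of each other, up to the final assembly.

Part~\ref{partplane} concerns groups acting on the plane. The flowlines of a horocyclic sheet converge to the center of the horoball, so the sheet is disjoint from its translate by any element that moves this center. We order the translates cyclically at infinity and obtain a circle action. This is a variant of Calegari's construction \cite{Cal06}.

Part~\ref{partflows} contains the main argument. Consider a connected family of flow segments that is thin at both ends. If it strays far from the geodesic joining its ends, then from its farthest point it appears to lie in a horoball. In the absence of sheets, it must therefore be thin at that point too. We cut it there and repeat. The process ends with pieces that stay near geodesics, so the family was thin all along. This is a Morse lemma for families of flowlines, although the individual flowlines need not be quasigeodesic.

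The Morse lemma is a large-scale form of Kato's continuum-wise expansiveness \cite{Kato}. In Section~\ref{entropy} we adapt the doubling argument of Ma\~n\'e and Kato \cite{Mane,Kato} to deduce positive entropy. Closed orbits then come from Katok's theorem. Section~\ref{plugs} proves Theorem~\ref{proper} by inserting Wilson plugs along essential curves.

\section{Background}\label{background}

\subsection{Continua}
A \emph{continuum} is a nonempty compact connected metric space. Any sequence of continua in a compact metric space has a subsequence converging to a continuum in the Hausdorff metric. We use two forms of the boundary bumping theorem \cite[Ch.~V]{Nad}.

\begin{fact}\label{bump}
Let $X$ be a continuum and let $p\in X$.
\begin{enumerate}
\item If $f\colon X\to\R$ is continuous and $f(p)\le r\le\max f$, then $f$ takes the value $r$ on the component of $\{f\le r\}$ containing $p$.
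\item Every component of $X-\{p\}$ has $p$ in its closure.
\end{enumerate}
\end{fact}

\subsection{Product covered flows}
Fix a product covered flow $\Phi$ on $M$, and put $\Gamma=\pi_1(M)$. We write $x\cdot t$ for the lifted flow and identify $\HH$ with $P\times\R$. Let $\nu\colon\HH\to P$ and $h\colon\HH\to\R$ be the projections, so that $h(x\cdot t)=h(x)+t$. The flowline over $q\in P$ is denoted $\flow{q}$. The deck action induces an orientation preserving action of $\Gamma$ on $P$. Balls $B(x,r)$ and neighborhoods $N_r(A)$ are closed.

\begin{lemma}\label{uniform}
There are nondecreasing functions $S,T\colon[0,\infty)\to[0,\infty)$ such that
\[ d(x,x\cdot t)\le S(|t|) \quad\text{and}\quad |t|\le T\bigl(d(x,x\cdot t)\bigr) \]
for all $x\in\HH$ and $t\in\R$.
\end{lemma}
\begin{proof}
It suffices to consider $x$ in a compact fundamental domain $F$. The first inequality follows from continuity. The second holds because $h$ is bounded on $N_r(F)$ for each $r$.
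\end{proof}

Put $\delta(x,q)=d(x,\flow{q})$. This function is $1$-Lipschitz in $x$. The set $\{q:\delta(x,q)\le r\}$ equals $\nu(B(x,r))$ and is compact, while $\{q:\delta(x,q)<r\}$ is open. So $\delta$ is continuous, and proper in $q$. The \emph{size} of a compact set $K\subset P$ at a point $x\in\HH$ is
\[ |K|_x=\max_{q\in K}\delta(x,q). \]

\begin{lemma}\label{section}
For each $r$ there is $r^*\ge r$ with the following property. If $K\subset P$ is compact and $|K|_y\le r$, then there is a continuous function $c\colon K\to\R$ such that, for all $q\in K$,
\begin{enumerate}
\item $(q,c(q))\in B(y,r^*)$, and
\item $|h(z)-c(q)|\le T(2r+2)$ for all $z\in\flow{q}\cap B(y,r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each point of $K$ has a neighborhood on which $(q,a)\in B(y,r+1)$ for some constant $a$. Average these constants with a partition of unity to get $c$. For each $q$, the heights of the points of $\flow{q}\cap B(y,r+1)$ span an interval of length at most $T(2r+2)$, and this interval contains $c(q)$. So we can take $r^*=r+1+S(T(2r+2))$.
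\end{proof}

We call $c$ a \emph{neck} of $K$ with \emph{center} $y$ and \emph{radius} $r^*$. The next lemma says that the flowlines of a continuum visit distant balls in the same order.

\begin{lemma}\label{order}
For all $r,\tau>0$ there is $\Delta(r,\tau)$ with the following property. Let $K\subset P$ be a continuum containing $\nu(y)$, and let $y'=y\cdot t$ with $t\ge\Delta(r,\tau)$. Suppose that $|K|_y\le r$ and $|K|_{y'}\le r$. If $z\in B(y,r)$ and $z'\in B(y',r)$ lie on the same flowline over $K$, then $h(z')-h(z)\ge\tau$.
\end{lemma}
\begin{proof}
Take necks $c$ and $c'$ centered at $y$ and $y'$. By Lemma~\ref{uniform}, if $t$ is large then so is $d(y,y')$, and hence so is $|c'-c|$, uniformly on $K$. We may thus assume that $|c'-c|\ge\tau+2T(2r+2)$ and $t>2T(2r+2)$. Then $c'-c$ is positive at $\nu(y)$, so it is positive on the connected set $K$. Now apply Lemma~\ref{section}(2).
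\end{proof}

\subsection{The Euler class}\label{euler}
Let $\Gamma$ be any group acting on $\R^2$ by orientation preserving homeomorphisms. Use polar coordinates $(\theta,r)\in\R\times(0,\infty)$ on the universal cover of $\R^2-\{0\}$, and let $z$ be the positive generator of the deck group. Each $g\in\Gamma$ lifts to a map defined for all sufficiently large $r$. The pairs consisting of an element of $\Gamma$ and the germ of such a lift form a central extension
\[ 1\to\langle z\rangle\to\wh\Gamma\to\Gamma\to1. \]
Its class in $H^2(\Gamma;\Z)$ is the Euler class of the associated flat plane bundle; see \cite{Cal04}.

For a product covered flow this bundle is $(\HH\times P)/\Gamma\to M$. It has the section induced by $\nu$, and its fibers near that section are local transversals to the flow. So its Euler class is $e(\Phi)$. For continuous flows we take this as the definition.

\part{Unbounded sets in the plane}\label{partplane}

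\section{From disjoint translates to circle actions}

Calegari showed that the ends of disjoint, closed, connected, unbounded subsets of a plane are circularly ordered \cite{Cal06}; see also \cite{Fra13}. We need a version in which some of the sets may meet, so we give the argument in full.

\begin{proposition}\label{circle}
Let $\Gamma$ be a countable group acting on $\R^2$ by orientation preserving homeomorphisms. Let $K\subset\R^2$ be closed, connected and unbounded, and let $\Lambda<\Gamma$ be a proper subgroup such that $gK\cap K=\emptyset$ for all $g\notin\Lambda$. Then $\Gamma$ has an orientation preserving action on the circle, with the same Euler class, whose kernel lies in $\Lambda$.
\end{proposition}

\subsection{Tails}
We work in the half-plane $\R\times(0,\infty)$ of Section~\ref{euler}. A \emph{tail} is a decreasing sequence $A=(A_n)$ of nonempty closed connected sets, defined for large $n$, with $\inf_{A_n}r\to\infty$. A \emph{neighborhood} of $A$ is an open set containing $A_n$ for large $n$. Two tails are \emph{disjoint} if their terms are eventually disjoint. In that case they have disjoint neighborhoods.

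A \emph{guide} for $A$ in a neighborhood $U$ is an embedded polygonal ray $\alpha\subset U$, along which $r\to\infty$, with the following property: for each $\rho$, all sufficiently late points of $\alpha$ and all sufficiently late $A_n$ lie in one component of $U\cap\{r>\rho\}$. Guides exist. Indeed, pick $a_n\in A_n$ and $\rho_n\to\infty$ with $A_n\subset\{r>\rho_n\}$. Join $a_n$ to $a_{n+1}$ by a polygonal path in the component of $U\cap\{r>\rho_n\}$ containing $A_n$, concatenate these paths, and erase loops.

Let $A$ and $B$ be disjoint tails, with guides $\alpha$ and $\beta$ in disjoint neighborhoods $U$ and $V$. For large $\rho$, the part of $\beta$ after its last visit to the line $r=\rho$ cuts $\{r>\rho\}$ into a left side and a right side. Write $A\prec B$ if the late points of $\alpha$ lie on the left. Equivalently, the last visit of $\alpha$ to this line has a smaller $\theta$-coordinate than that of $\beta$. This condition does not depend on $\rho$.

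\begin{lemma}\label{tails}
The relation $\prec$ does not depend on the neighborhoods or guides, and it is invariant under $\wh\Gamma$. Any two disjoint tails are comparable, and $\prec$ has no cycles.
\end{lemma}
\begin{proof}
The late points of two guides for $A$ in $U$ lie in one component of $U\cap\{r>\rho\}$. This component misses $\beta$, so the two guides are on the same side of $\beta$. The same holds with the roles of $A$ and $B$ exchanged. A guide in a smaller neighborhood is also a guide in a larger one, so intersecting neighborhoods shows that they do not matter either.

Elements of $\wh\Gamma$ take tails to tails and, after initial segments are discarded, guides to guides. They commute with $z$, so they preserve left and right.

Comparability is clear. Given finitely many tails, choose neighborhoods so that each disjoint pair has disjoint neighborhoods, and choose a guide in each. For large $\rho$, the relation $\prec$ is then compatible with the order of the last visits to $r=\rho$. So there are no cycles.
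\end{proof}

\subsection{The proof of Proposition~\ref{circle}}
We first attach a tail to $K$. Let $K_0=K$, and suppose that $K_{n-1}$ is closed, connected and unbounded. Apply Fact~\ref{bump}(1) to the continuum $K_{n-1}\cup\{\infty\}$ to find a nondegenerate subcontinuum through $\infty$ on which $r\ge n$. Remove $\infty$ and let $K_n$ be a component of the rest. It is closed and connected, and it is unbounded by Fact~\ref{bump}(2).

Choose $g\notin\Lambda$. Following the sets $gK_n$ inside $\R^2-K$, as in the construction of guides, gives a properly embedded ray that misses $K$. For large $n$ the covering map is trivial over the complement of this ray in $\{r\ge n\}$. Hence the $K_n$ lift to a tail $\wh K$.

Let $\wh\Lambda<\wh\Gamma$ be the preimage of $\Lambda$. If $a,b\in\wh\Gamma$ lie in different left cosets of $\wh\Lambda$, then the tails $a\wh K$ and $b\wh K$ have disjoint projections. For such a pair, write $a\prec b$ if $a\wh K\prec b\wh K$. We may use $z$-invariant neighborhoods pulled back from the plane, and translate a guide by powers of $z$. This shows that
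\begin{equation}\label{cofinal}
z^{-k}a\prec b\prec z^ka\quad\text{for all sufficiently large }k.
\end{equation}

Let $<$ be the transitive closure of $\prec$ on $\wh\Gamma$. By Lemma~\ref{tails} it is a left-invariant strict partial order. Suppose that $a<b$, with $a$ and $b$ in the same coset. A chain from $a$ to $b$ begins $a\prec c$ with $c$ outside that coset. Since $b\prec c$ would close a cycle, we have $a\prec c\prec b$.

Thus two elements are incomparable exactly when they lie in the same coset and each element outside that coset is above both or below both. This is an equivalence relation. It follows that $<$ induces an invariant linear order on the countable set $\Omega$ of its classes.

By \eqref{cofinal}, given $a$ and an element $c$ outside its coset, there is $k$ with $z^ka\prec c\prec z^{k+1}a$. So $a<za$. Equation \eqref{cofinal} also shows that each $z$-orbit in $\Omega$ is unbounded in both directions.

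The usual dynamical realization of an order \cite[Ch.~2]{Cal07} now embeds $\Omega$ in $\R$ so that the action of $\wh\Gamma$ extends to an action by increasing homeomorphisms, with $z$ acting as the unit translation. This descends to an action of $\Gamma$ on $\R/\Z$, whose Euler class is the class of $\wh\Gamma$. An element of the kernel has a lift fixing the class of the identity in $\Omega$. That lift lies in $\wh\Lambda$, so the kernel lies in $\Lambda$. \qed

\part{Expansion and closed orbits}\label{partflows}

In Sections~\ref{bands} and~\ref{entropy}, we assume that $\Phi$ is product covered and has no horocyclic sheet.

\section{A Morse lemma for continua}\label{bands}

\subsection{Bands and farthest points}

\begin{definition}
A \emph{band} over a continuum $K\subset P$ is the union of the flow segments
\[ \sigma_q=\{q\}\times[a(q),b(q)],\qquad q\in K, \]
where $a\le b$ are continuous functions on $K$. The \emph{ends} of the band are the endpoints of these segments.
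\end{definition}

\begin{lemma}\label{farthest}
There are constants $r_0$ and $D_0$ with the following property. Let $C\subset\HH$ be a closed convex set containing the ends of a band, and let $y$ be a point of the band at maximal distance from $C$. If $d(y,C)\ge D_0$, then every segment of the band meets $B(y,r_0)$.
\end{lemma}
\begin{proof}
Suppose not. Then for each $n$ the statement fails with $r_0=n$ and
\[ D_0=D_n:=n+S(T(2n))+1. \]
Let $K_n$, $C_n$ and $y_n$ be the data of a counterexample, and let $c_n$ be the point of $C_n$ nearest to $y_n$. After applying deck transformations and passing to a subsequence, $y_n$ converges to a point $y\in\HH$. Since $D_n\to\infty$, we can also assume that $c_n$ converges to an ideal point $\xi$. Let $H$ be the closed horoball centered at $\xi$ with $y$ on its boundary. We will find a horocyclic sheet in $H$.

The function $q\mapsto d(y_n,\sigma_q)$ is continuous on $K_n$. It vanishes at $\nu(y_n)$ and exceeds $n$ somewhere. By Fact~\ref{bump}, there is a subcontinuum $K'_n$ through $\nu(y_n)$ on which its maximum is exactly $n$.

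\smallskip
\textbf{Claim:} If $q\in K'_n$, then $\flow{q}\cap B(y_n,n)\subset\sigma_q$.

Choose $w\in\sigma_q\cap B(y_n,n)$. The endpoints of $\sigma_q$ lie in $C_n$, so they are at distance greater than $S(T(2n))$ from $w$. Hence $\sigma_q$ extends for time greater than $T(2n)$ on each side of $w$. Every point of $\flow{q}\cap B(y_n,n)$ is within time $T(2n)$ of $w$, which proves the claim.

\smallskip
It follows that $|K'_n|_{y_n}=n$. After passing to a subsequence, the $K'_n$ therefore converge in $P\cup\{\infty\}$ to a continuum $X$ containing both $\nu(y)$ and $\infty$. Let $K$ be the component of $X-\{\infty\}$ containing $\nu(y)$. It is connected and closed in $P$, and it is unbounded by Fact~\ref{bump}.

Let $w$ be any point on a flowline over $K$. Write $w=\lim w_n$ with $\nu(w_n)\in K'_n$, and choose $r$ with $d(w_n,y_n)\le r$ for all $n$. By the claim, $w_n$ lies in the $n$th band when $n\ge r$. The choice of $y_n$ then gives $d(w_n,C_n)\le d(y_n,c_n)$.

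Nearest point projection to a convex subset of $\HH$ multiplies the length of a path at distance at least $s$ by at most $1/\cosh s$. Applying this to the geodesic from $y_n$ to $w_n$, we get
\[ d(w_n,c_n)-d(y_n,c_n)\le\frac{r}{\cosh(D_n-r)}. \]
The left side converges to the value at $w$ of the Busemann function of $\xi$ that vanishes at $y$. The right side converges to $0$. So $w\in H$. This makes $K$ a horocyclic sheet, contrary to our assumption.
\end{proof}

\subsection{Cutting a band}
The constants in Lemma~\ref{farthest} do not depend on how spread out the ends are. For this reason the constant $W$ below is independent of $R$.

\begin{proposition}[Morse lemma for continua]\label{morse}
There is a constant $W>0$ such that, for every $R$, there is $L>0$ with the following property. Let $K\subset P$ be a continuum containing $\nu(x)$. If
\[ |K|_{x\cdot(-s)}\le R\quad\text{and}\quad|K|_{x\cdot t}\le R \]
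for some $s,t\ge L$, then $|K|_x\le W$.
\end{proposition}
\begin{proof}
Every point of the convex hull of a subset of $\HH$ lies within a universal distance of a geodesic segment joining two points of the subset. Since quadrilaterals are thin, there is a universal $\kappa$ such that the convex hull of any two balls $B(u,\rho)$ and $B(u',\rho')$ lies in the $\kappa$-neighborhood of
\[ B(u,\rho)\cup[u,u']\cup B(u',\rho'). \]
Choose
\[ D>\max\bigl\{D_0,\ r_0+S(T(2r_0+2)+1)\bigr\}, \]
and put $E=D+\kappa$ and $W=2r_0^*+2E$.

Take necks of $K$ of radius $R^*$ centered at $x\cdot(-s)$ and $x\cdot t$. We call these the \emph{original} necks. By Lemmas~\ref{uniform}, \ref{section} and~\ref{order}, we can choose $L$, depending only on $R$, so that:
\begin{itemize}
\item the first neck lies below the second;
\item the band between them contains $x$; and
\item both centers are at distance greater than $R^*+2E$ from $x$.
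\end{itemize}

Suppose that we have a band over $K$ that contains $x$ and is bounded by necks $a\le b$, with centers $u,u'$ and radii $\rho,\rho'$. Let $C$ be the convex hull of $B(u,\rho)\cup B(u',\rho')$. If the band is not contained in $N_D(C)$, let $y$ be a point of the band farthest from $C$. By Lemma~\ref{farthest}, each segment $\sigma_q$ contains a point $w_q\in B(y,r_0)$. So $K$ has a neck $c$ with center $y$ and radius $r_0^*$.

The endpoints of $\sigma_q$ are at distance greater than $D-r_0$ from $w_q$, hence more than time $T(2r_0+2)+1$ away from it. By Lemma~\ref{section}(2),
\[ a+1\le c\le b-1. \]
Cut the band along $c$, and keep a half that contains $x$.

Each cut shortens every segment by at least $1$, so the process stops. We are left with a band that contains $x$ and lies in
\[ N_D(C)\subset B(u,\rho+E)\cup N_E([u,u'])\cup B(u',\rho'+E). \]
Each of its two necks is either original or has radius $r_0^*$.

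Suppose first that $d(x,u)\le\rho+2E$. Then the neck centered at $u$ is not original, so $\rho=r_0^*$. Every flowline over $K$ meets $B(u,\rho)$, so $|K|_x\le2r_0^*+2E=W$. The same argument applies if $d(x,u')\le\rho'+2E$.

Otherwise $x$ is within $E$ of a point $m\in[u,u']$, and we have $d(m,u)>\rho+E$ and $d(m,u')>\rho'+E$. The plane through $m$ perpendicular to $[u,u']$ then misses the balls $B(u,\rho+E)$ and $B(u',\rho'+E)$ and separates them. Each segment of the band crosses this plane. The crossing point lies in $N_E([u,u'])$, and its nearest point on $[u,u']$ is $m$. So it is within $E$ of $m$, and $|K|_x\le2E\le W$.
\end{proof}

\section{Entropy}\label{entropy}

Fix $W$ as in Proposition~\ref{morse}. Put $R=10W$, let $L$ be the corresponding constant, and put $\ell=\max\{L,\Delta(R,L)\}$.

\subsection{Doubling}

\begin{definition}
A pair $(K,x)$, where $K\subset P$ is a continuum containing $\nu(x)$, is \emph{growing} if $|K|_x=2W$ and $|K|_{x\cdot(-s)}\le R$ for some $s\ge L$.
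\end{definition}

\begin{lemma}\label{start}
After possibly reversing $\Phi$, there is a growing pair.
\end{lemma}
\begin{proof}
Fix $x\in\HH$. The function $f(q)=\max_{|t|\le L}\delta(x\cdot t,q)$ is continuous and proper on $P$, and it vanishes at $\nu(x)$. Apply Fact~\ref{bump} in a large disc to get a continuum $K$ through $\nu(x)$ on which the maximum of $f$ is $2W$.

Then $|K|_{x\cdot t}\le2W$ for $|t|\le L$, with equality at some time $t_0$. If $t_0\ge0$, the pair $(K,x\cdot t_0)$ is growing, with $s=t_0+L$. If $t_0<0$, it is growing for the reversed flow.
\end{proof}

Reversing the flow changes neither its entropy nor the conclusions of Lemma~\ref{order} and Proposition~\ref{morse}. So we may assume that a growing pair exists.

\begin{lemma}\label{double}
If $(K,x)$ is growing, then there are growing pairs $(K_0,x_0)$ and $(K_1,x_1)$ such that
\begin{enumerate}
\item $K_i\subset K$ and $d(x,x_i)\le S(\ell)+5W$ for $i=0,1$, and
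\item $\delta(x_0,q)\ge5W$ for all $q\in K_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $x_0=x\cdot\ell$. Since $|K|_x>W$ and $K$ has size at most $R$ at some time $-s\le-L$, Proposition~\ref{morse} gives $|K|_{x_0}>R$. By Fact~\ref{bump} there are subcontinua
\[ \nu(x)\in K_0\subset K'\subset K \]
with $|K_0|_{x_0}=2W$ and $|K'|_{x_0}=R$.

Choose $q^+\in K'$ with $\delta(x_0,q^+)=10W$. Let $K''$ be the component of
\[ \{q\in K':\delta(x_0,q)\ge5W\} \]
containing $q^+$. By Fact~\ref{bump} it contains a point $q_1$ with $\delta(x_0,q_1)=5W$. Let $x_1$ be a point of $\flow{q_1}$ at distance $5W$ from $x_0$. Then $\delta(x_1,q^+)\ge5W$, so $K''$ has a subcontinuum $K_1$ through $q_1$ with $|K_1|_{x_1}=2W$. Properties (1) and (2) hold by construction.

It remains to check that each $K_i$ was small in the past. The flowline through $x_i$ lies over $K'$, so it contains a point $w_i\in B(x,2W)$. Apply Lemma~\ref{order} to $K'$ and the points $x$ and $x_0$. It gives $w_i=x_i\cdot(-s_i)$ with $s_i\ge L$. Finally,
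\[ |K_i|_{w_i}\le|K|_x+2W=4W\le R. \qedhere \]
\end{proof}

\subsection{Separated orbits}

\begin{proposition}\label{positive}
The flow $\Phi$ has positive topological entropy.
\end{proposition}
\begin{proof}
Start with a growing pair $(K_\emptyset,x_\emptyset)$ and iterate Lemma~\ref{double}. This gives a growing pair $(K_v,x_v)$ for every finite binary word $v$. For each word $w$ of length $n$, choose a point $p_w\in B(x_\emptyset,2W)$ on a flowline over $K_w$.

That flowline meets $B(x_v,2W)$ for every prefix $v$ of $w$. Points in the balls of consecutive prefixes are at distance at most $S(\ell)+9W$. Put $\tau=T(S(\ell)+9W)$. Then $p_w\cdot t$ visits each of these balls at some time with $|t|\le n\tau$.

Suppose that $w$ begins with $v0$ and $w'$ begins with $v1$. At some time with $|t|\le n\tau$, the point $p_w\cdot t$ is within $2W$ of $x_{v0}$. The entire flowline of $p_{w'}$ stays at distance at least $5W$ from $x_{v0}$. So at that time
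\[ d(p_w\cdot t,\,p_{w'}\cdot t)\ge3W. \]

Choose $\epsilon>0$ smaller than both $W$ and the injectivity radius of $M$. Cover $B(x_\emptyset,2W)$ by $N$ sets of diameter less than $\epsilon$. One of these sets contains at least $2^n/N$ of the points $p_w$. By continuity, any two of those points flow to distance exactly $\epsilon$ at some time in $[-n\tau,n\tau]$, and then their images in $M$ are also at distance $\epsilon$.

We have found at least $2^n/N$ orbit segments of length $2n\tau$ in $M$ that are pairwise $\epsilon$-separated. The entropy is therefore at least $(\log2)/(2\tau)$.
\end{proof}

\section{Proof of the main theorem}

We quote two theorems. The first is due to Katok for surface diffeomorphisms \cite{Katok}; for flows, see Lima and Sarig \cite{LS}.

\begin{theorem}[Katok, Lima--Sarig]\label{katok}
Consider the flow of a nonsingular $C^2$ vector field on a closed $3$-manifold, and let $N(t)$ be its number of closed orbits of period at most $t$. If the topological entropy is positive, then $\limsup_{t\to\infty}t^{-1}\log N(t)>0$.
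\end{theorem}

\begin{theorem}[Calegari--Dunfield \cite{CD}]\label{weeks}
The fundamental group of the Weeks manifold does not act faithfully on the circle.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (1) follows from Proposition~\ref{positive} and Theorem~\ref{katok}.

For part (2), let $K$ be a horocyclic sheet, and let $\xi$ be the center of its horoball. Flowlines are properly embedded, and the horoball has no other ideal point. So every flowline over $K$ converges to $\xi$ in both directions, and every flowline over $gK$ converges to $g\xi$. Thus $gK\cap K=\emptyset$ unless $g$ lies in the stabilizer $\Lambda$ of $\xi$, which is trivial or infinite cyclic.

Proposition~\ref{circle} gives an action on the circle with Euler class $e(\Phi)$. Its kernel is a cyclic normal subgroup of the cocompact lattice $\Gamma$, and hence is trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
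By Theorem~\ref{main}(1) the flow has a horocyclic sheet, so Theorem~\ref{main}(2) provides the action. The Milnor--Wood inequality \cite{Wood} gives
\[ |\langle e(\Phi),[\Sigma]\rangle|\le\max\{0,-\chi(\Sigma)\} \]
for every closed connected oriented surface $\Sigma$ in $M$. This is the norm bound. Applying it to surfaces that generate $H_2(M;\Z)$ leaves only finitely many possibilities for $e(\Phi)$. The Weeks manifold is excluded by Theorem~\ref{weeks}.
\end{proof}

\section{Flows with proper flowlines}\label{plugs}

Wilson showed how to trap every orbit of a flow in finitely many plugs \cite{Wil}. We place his plugs along essential curves, so that an orbit trapped in $M$ escapes to infinity in $\HH$.

\begin{proof}[Proof of Theorem~\ref{proper}]
We may assume that the given vector field $X$ is smooth. As in \cite{Wil}, choose finitely many disjoint closed discs $D_i$, transverse to $X$, whose interiors meet every forward and every backward orbit.

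For each $i$, attach to $\partial D_i$ an arc that leaves $D_i$ tangentially and closes up through $D_i$ to a homotopically nontrivial loop. By general position, the arcs can be taken embedded, nowhere tangent to $X$, pairwise disjoint, and disjoint from the discs except at their endpoints. Thicken each arc in the direction normal to both itself and $X$. After a slight enlargement we get disjoint transverse surfaces $A_i$, each containing $D_i$ in its interior. They are two-sided in an oriented manifold, so they are annuli. Their cores have infinite order in $\pi_1(M)$.

After a time change, the $A_i$ have disjoint flow boxes $S^1\times[-2,2]\times[-2,2]$, with coordinates $(\theta,r,s)$, in which $X=\partial_s$ and $D_i\subset\{|r|<1,\ s=0\}$. In each box replace $X$ by
\[ g(r,s)\,\partial_s+f(r,s)\,\partial_\theta, \]
where $f$ and $g$ are smooth and satisfy the following:
\begin{itemize}
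\item $g\ge0$ is even in $s$, equals $1$ near the boundary, and vanishes exactly on $Z=\{|r|\le1,\ s=\pm1\}$;
\item $f$ is odd in $s$, vanishes near the boundary, and is nowhere zero on $Z$.
\end{itemize}
The linear homotopy from $X$ to the new field is nonsingular.

By the symmetry in $s$, an orbit that enters a box with $|r|>1$ leaves it at the same point as the corresponding orbit of $X$. An orbit that enters with $|r|\le1$ never leaves. Since every half-orbit of $X$ meets some $D_i$, every half-orbit of the new flow eventually stays in one box.

There $r$ is constant and $s$ is monotone, so $(r,s)$ converges to a point of $Z$. As $f\ne0$ on $Z$, the half-orbit converges to a closed orbit, and its lifted $\theta$-coordinate tends to $\pm\infty$. The core of the box has infinite order, so each lift of the half-orbit eventually leaves every compact subset of $\HH$. Thus all flowlines are properly embedded lines.

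Finally, every recurrent point is periodic. So every ergodic invariant measure is carried by a closed orbit, and the entropy vanishes by the variational principle.
\end{proof}

\begin{thebibliography}{GMP25}

\bibitem[Cal04]{Cal04} D.~Calegari, \emph{Circular groups, planar groups, and the Euler class}, Geom. Topol. Monogr. \textbf{7} (2004), 431--491.

\bibitem[Cal06]{Cal06} D.~Calegari, \emph{Universal circles for quasigeodesic flows}, Geom. Topol. \textbf{10} (2006), 2271--2298.

\bibitem[Cal07]{Cal07} D.~Calegari, \emph{Foliations and the geometry of $3$-manifolds}, Oxford University Press, 2007.

\bibitem[CD03]{CD} D.~Calegari and N.~Dunfield, \emph{Laminations and groups of homeomorphisms of the circle}, Invent. Math. \textbf{152} (2003), 149--204.

\bibitem[Fen94]{Fen} S.~Fenley, \emph{Anosov flows in $3$-manifolds}, Ann. of Math. \textbf{139} (1994), 79--115.

\bibitem[FM01]{FM} S.~Fenley and L.~Mosher, \emph{Quasigeodesic flows in hyperbolic $3$-manifolds}, Topology \textbf{40} (2001), 503--537.

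\bibitem[Fra13]{Fra13} S.~Frankel, \emph{Quasigeodesic flows and M\"obius-like groups}, J. Differential Geom. \textbf{93} (2013), 401--429.

\bibitem[Fra18]{Fra18} S.~Frankel, \emph{Coarse hyperbolicity and closed orbits for quasigeodesic flows}, Ann. of Math. \textbf{188} (2018), 1--48.

\bibitem[FL25]{FL} S.~Frankel and M.~Landry, \emph{From quasigeodesic to pseudo-Anosov flows}, arXiv:2510.02217.

\bibitem[GMP25]{GMP} E.~Gomes, S.~Martinchich and R.~Potrie, \emph{Invariant sets for homeomorphisms of hyperbolic $3$-manifolds}, arXiv:2504.03425.

\bibitem[Kat93]{Kato} H.~Kato, \emph{Continuum-wise expansive homeomorphisms}, Canad. J. Math. \textbf{45} (1993), 576--598.

\bibitem[Kat80]{Katok} A.~Katok, \emph{Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}, Publ. Math. IH\'ES \textbf{51} (1980), 137--173.

\bibitem[LS19]{LS} Y.~Lima and O.~Sarig, \emph{Symbolic dynamics for three-dimensional flows with positive topological entropy}, J. Eur. Math. Soc. \textbf{21} (2019), 199--256.

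\bibitem[Ma\~n79]{Mane} R.~Ma\~n\'e, \emph{Expansive homeomorphisms and topological dimension}, Trans. Amer. Math. Soc. \textbf{252} (1979), 313--319.

\bibitem[Nad92]{Nad} S.~Nadler, \emph{Continuum theory: an introduction}, Marcel Dekker, 1992.

\bibitem[Wil66]{Wil} F.~W. Wilson, \emph{On the minimal sets of non-singular vector fields}, Ann. of Math. \textbf{84} (1966), 529--536.

\bibitem[Woo71]{Wood} J.~Wood, \emph{Bundles with totally disconnected structure group}, Comment. Math. Helv. \textbf{46} (1971), 257--273.

\end{thebibliography}

\end{document}
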